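# Minimax Rates for Learning Tikhonov Regularizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many training signals are needed to learn the optimal Tikhonov regularizer for an ill-posed linear inverse problem in a Hilbert space. Alberti, De Vito, Lassas, Ratti, and Santacesaria identified this regularizer and learned it from $N$ samples with excess risk $O(N^{-1/2})$, leaving the optimal rate undetermined. We find the minimax excess risk, up to absolute constants, for every $N$ and every bounded ill-posed forward map $K$ observed in white noise. For signals in the unit ball, it is $1\wedge(1+\|K\|^2)/N$, however quickly the singular values of $K$ decay. For Gaussian signals, $\|K\|^2$ is replaced by an effective dimension that can be exponentially smaller. Projecting the reconstruction onto the unit ball attains this smaller rate for all bounded signals, which no affine reconstruction can do in general.

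## 1. Introduction

Regularization supplies the information that an ill-posed forward map destroys. When examples of the unknown are available, the regularizer can be learned from them. Let $H$ and $Y$ be real separable Hilbert spaces and let $K\colon H\to Y$ be a known bounded linear operator. We observe
$$y=Kx+\xi, \tag{1.1}$$
where the signal $x$ has an unknown law $P$ and $\xi$ is independent Gaussian white noise. A model with forward map $A$ and noise covariance $\Gamma$ takes this form whenever $K=\Gamma^{-1/2}A$ is bounded. In particular, white noise of level $\sigma$ corresponds to $K=A/\sigma$.

Generalized Tikhonov regularization penalizes $\|C^{-1/2}(x-h)\|^2$ for a center $h$ and a covariance $C$. The mean squared error is smallest when $h$ and $C$ are the mean and covariance of $P$ [1]. Neither is known in practice, which leads to the following problem.

**Main Problem.** *Given $N$ independent pairs $(x_n,y_n)$ from (1.1), construct a reconstruction map whose risk is close to that of the optimal Tikhonov regularizer, and determine the smallest excess risk that can be guaranteed.*

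The guarantees in [1] decay no faster than $N^{-1/2}$. Their constants depend on the problem, and no lower bounds accompany them. Because inverse problems are usually studied at small noise levels, the dependence on $K$ matters as much as the exponent of $N$. We therefore ask:

> *Which property of the forward map sets the required number of training signals?*

### 1.1. Key ideas

#### 1.1.1. Regularizer learning as operator regression

Averaging over $\xi$ turns the risk of an affine map $y\mapsto b+Wy$ into
$$\mathbb E\|x-b-WKx\|^2+\|W\|_{\rm HS}^2 .$$
This is ridge regression with an unknown Hilbert–Schmidt operator. It differs from ordinary ridge regression in two respects.

- **(D1)** (*fixed penalty*) The penalty is part of the test error. It cannot be tuned, and it does not vanish as $N\to\infty$.
- **(D2)** (*constrained design*) The covariate $Kx$ is a known function of the response $x$. Hard instances must respect this constraint.

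#### 1.1.2. Two measures of difficulty

Define the singular numbers of $K$ by
$$s_k:=\sup_{\dim E=k}\ \inf_{v\in E,\ \|v\|=1}\|Kv\|,$$
where $E$ ranges over subspaces of $H$, and set $s_k=0$ if $k>\dim H$. For compact $K$, these are the usual singular values. Our rates involve the *peak signal-to-noise ratio* and the *effective dimension*,
$$\omega:=\|K\|^2\qquad\text{and}\qquad D:=\inf_{k\ge0}\bigl(k+s_{k+1}^2\bigr)\le\omega . \tag{1.2}$$
The first controls the largest leverage that a single training signal can have. The second controls the sum of all leverages.

#### 1.1.3. Diagonalization exposes a hidden coordinate

An ill-posed map has directions that it almost annihilates. The component of $x$ in such a direction can be inferred only through its correlations with visible components. On a finite-dimensional subspace where $K$ is diagonal, learning these correlations is an errors-in-variables regression problem. All our lower bounds come from this reduction.

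### 1.2. Main result

Let $\mathcal B$ be the set of all laws on the closed unit ball of $H$. Let $\mathcal G$ be the set of Gaussian laws with $\mathbb E\|x\|^2\le1$. Write $\mathcal M_N(\mathcal P,\mathcal F)$ for the minimax expected excess risk over laws in $\mathcal P$ when the learned reconstruction must belong to $\mathcal F$. The classes $\mathsf{Tik}\subset\mathsf{Aff}\subset\mathsf{All}$ consist of Tikhonov, affine, and arbitrary reconstruction maps; see section 2.

**Theorem 1.1 (minimax rates).** *Suppose that $\inf_{\|v\|=1}\|Kv\|=0$. The following hold for every $N\ge1$, with absolute constants.*

(i) *For $\mathcal F\in\{\mathsf{Tik},\mathsf{Aff}\}$,*
$$\mathcal M_N(\mathcal B,\mathcal F)\asymp 1\wedge\frac{1+\omega}{N}.$$

(ii) *For $\mathcal F\in\{\mathsf{Tik},\mathsf{Aff},\mathsf{All}\}$,*
$$\mathcal M_N(\mathcal G,\mathcal F)\asymp 1\wedge\frac{1+D}{N}.$$

(iii) *For arbitrary reconstructions of bounded signals,*
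$$\mathcal M_N(\mathcal B,\mathsf{All})\lesssim 1\wedge\frac{1+D}{N},$$
*and the reverse inequality holds if $\log N\le D/16$.*

*The upper bounds are attained without using $y_1,\dots,y_N$.*

For signals of size $r$ instead of one, replace $K$ by $rK$ and multiply the rates by $r^2$. The theorem yields three principles.

- **(P1)** (*sample size*) The optimal excess risk decays as $N^{-1}$, and unsupervised learning attains this rate.
- **(P2)** (*smoothing*) If signals are only known to be bounded, the decay of the singular values has no effect on the cost of learning a Tikhonov regularizer. For Gaussian signals, that decay determines the cost.
- **(P3)** (*nonlinearity*) One projection after the Tikhonov step recovers the Gaussian rate for every bounded law.

### 1.3. Examples

Let $K=A/\sigma$ with $A$ fixed and $\sigma$ small, and fix a small target excess risk $\varepsilon$. In each example, learning an affine reconstruction over $\mathcal B$ requires a number of samples of order $\sigma^{-2}/\varepsilon$.

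#### 1.3.1. Differentiation and tomography

If the singular values of $A$ are of order $j^{-a}$, then $D$ is of order $\sigma^{-2/(2a+1)}$. Numerical differentiation has $a=1$, so $O(\sigma^{-2/3}/\varepsilon)$ samples suffice after projection. The Radon transform on the disk, with its standard weighted data space, has $a=1/4$ [12]. The corresponding sample size is $O(\sigma^{-4/3}/\varepsilon)$.

#### 1.3.2. Backward heat equation

On an interval, the singular values of $A$ are $e^{-Tj^2}$ for some $T>0$, and $D$ is of order $\sqrt{\log(1/\sigma)}$. Projection reduces the required sample size from order $\sigma^{-2}/\varepsilon$ to $O(\sqrt{\log(1/\sigma)}/\varepsilon)$.

### 1.4. Related work

**Learned regularization.** Data-driven methods for inverse problems are surveyed in [2]. The closest work is [1], which identifies the optimal Tikhonov regularizer in infinite dimensions. It analyzes supervised empirical risk minimization over compact parameter sets. It also analyzes the unsupervised plug-in estimator used here, proving a high probability bound of order $N^{-1/2}$ for subgaussian signals. Further upper bounds for empirical risk minimization over compact classes appear in [14]. We know of no earlier minimax characterization for the Main Problem.

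**Distribution-free regression.** Several of our tools originate in regression. Leave-one-out bounds were developed in [4, 10, 17]. Shamir [15] used rare large covariates to obtain lower bounds for linear predictors, and the gap between linear and nonlinear predictors is studied in [16]. The use of truncation in a leave-one-out argument is taken from the analysis of truncated least squares in [11]. We adapt these ideas to (D1) and (D2), with an unknown mean and Hilbert-valued responses.

**Ridge regression under random design.** Our Gaussian and subgaussian bounds compare empirical and population covariances after regularization, as in [3, 6].

### 1.5. Contributions

- **(C1)** We determine the minimax excess risk for learning a Tikhonov regularizer from bounded or Gaussian signals, jointly in $N$ and $K$.
- **(C2)** We improve the high probability rate of the plug-in estimator from $N^{-1/2}$ to $N^{-1}$, with explicit dependence on the signal covariance.
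- **(C3)** We show that projection can reduce the sample complexity by an arbitrarily large factor relative to every affine method.

### 1.6. Outline

Section 2 defines the estimators and risks. Section 3 states the upper and lower bounds, and section 4 concludes. Appendix A proves the main results. Appendices B and C contain supporting lemmas and auxiliary proofs.

## 2. Setup

### 2.1. Preliminaries

We write $(u\otimes v)w:=\langle v,w\rangle u$ and denote the Hilbert–Schmidt norm by $\|\cdot\|_{\rm HS}$. The symbols $\wedge$ and $\vee$ denote minimum and maximum. Unless stated otherwise, $\lesssim$, $\gtrsim$, and $\asymp$ hide absolute constants. For a square-integrable random vector $\alpha$ and an observation $O$, let
$$\operatorname{mmse}(\alpha\mid O):=\mathbb E\|\alpha-\mathbb E[\alpha\mid O]\|^2 .$$

The noise $\xi$ is an isonormal process on $Y$, and $y$ is identified with its coordinates in an orthonormal basis. If $W\colon Y\to H$ is Hilbert–Schmidt, then $W\xi$ is a centered random element of $H$ with $\mathbb E\|W\xi\|^2=\|W\|_{\rm HS}^2$. Every signal law has finite second moment. Its mean is $\mu$, its covariance is $\Sigma$, and $M:=K\Sigma K^*$.

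### 2.2. Reconstruction maps

The class $\mathsf{All}$ contains all measurable maps from observations to $H$. The class $\mathsf{Aff}$ contains the maps $y\mapsto b+Wy$ with $b\in H$ and $W$ Hilbert–Schmidt. The class $\mathsf{Tik}$ contains the maps
$$f_{h,C}(y):=h+W_C(y-Kh),\qquad W_C:=CK^*(I+KCK^*)^{-1}, \tag{2.1}$$
where $h\in H$ and $C$ is nonnegative and trace-class. Formula (2.1) is the Tikhonov solution with center $h$ and covariance $C$. The zero map is $f_{0,0}$.

The *risk* of $f$ is $\mathcal R_P(f):=\mathbb E\|x-f(y)\|^2$. We set
$$\mathcal R_P^\star:=\mathcal R_P(f_{\mu,\Sigma})\qquad\text{and}\qquad\mathcal E_P(f):=\mathcal R_P(f)-\mathcal R_P^\star .$$
The next fact contains the optimality result of [1].

**Fact 2.1 (affine risk).** *If $f(y)=b+Wy$, then*
$$\mathcal R_P(f)=\|(I-WK)\Sigma^{1/2}\|_{\rm HS}^2+\|W\|_{\rm HS}^2+\|b+WK\mu-\mu\|^2, \tag{2.2}$$
$$\mathcal E_P(f)=\|(W-W_\Sigma)(I+M)^{1/2}\|_{\rm HS}^2+\|b+WK\mu-\mu\|^2. \tag{2.3}$$
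*In particular, $f_{\mu,\Sigma}$ is optimal in $\mathsf{Aff}$, and $\mathcal R_P^\star\le\operatorname{tr}\Sigma$.*

The *degrees of freedom* of a covariance $C$ are
$$d(C):=\operatorname{tr}\bigl(KCK^*(I+KCK^*)^{-1}\bigr).$$

**Fact 2.2 (degrees of freedom).** *It holds that $d(C)\le(1\vee\operatorname{tr}C)\,D$.*

### 2.3. Statistical learning

A *learner* is a measurable, possibly randomized, rule that maps the training pairs to a reconstruction map $\hat f$. It may depend on $K$.

**Definition 2.3 (minimax excess risk).** With the infimum taken over learners with values in $\mathcal F$,
$$\mathcal M_N(\mathcal P,\mathcal F):=\inf_{\hat f}\ \sup_{P\in\mathcal P}\ \mathbb E\,\mathcal E_P(\hat f).$$

**Definition 2.4 (plug-in estimators).** Let
$$\hat\mu:=\frac1N\sum_{n=1}^Nx_n\qquad\text{and}\qquad\hat\Sigma:=\frac1N\sum_{n=1}^N(x_n-\hat\mu)\otimes(x_n-\hat\mu).$$
The *plug-in estimator* is $\hat f_N:=f_{\hat\mu,\hat\Sigma}$. The *projected plug-in estimator* is $\Pi\circ\hat f_N$, where $\Pi(v):=v/(1\vee\|v\|)$.

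## 3. Convergence rates

The upper bounds hold for every bounded $K$. Only the lower bounds require ill-posedness.

### 3.1. Expectation bounds

Define
$$\kappa_N:=\Bigl(1+\frac2N\Bigr)\Bigl(1+\frac1N\Bigr)^2\le1+\frac{11}N .$$

**Theorem 3.1 (bounded signals: upper bounds).** *For every $P\in\mathcal B$ and $N\ge1$,*
$$\mathbb E\,\mathcal R_P(\hat f_N)\le\kappa_N\Bigl(1+\frac{4\omega}{N+1}\Bigr)^2\mathcal R_P^\star \tag{3.1}$$
*and*
$$\mathbb E\,\mathcal R_P(\Pi\circ\hat f_N)\le\kappa_N\Bigl(\mathcal R_P^\star+\frac{16D}{N}\Bigr). \tag{3.2}$$

No smoothness of the signals and no relation between $\Sigma$ and $K$ is assumed. For Gaussian signals, the smaller rate holds without projection.

**Theorem 3.2 (Gaussian signals: upper bound).** *If $P$ is Gaussian and $N\ge20(1+d(\Sigma))$, then*
$$\mathbb E\,\mathcal E_P(\hat f_N)\lesssim\mathcal R_P^\star\,\frac{1+d(\Sigma)}N .$$

### 3.2. High probability bound

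The next theorem treats subgaussian signals, as does the unsupervised result in [1].

**Theorem 3.3 (subgaussian signals: upper bound).** *Suppose that*
$$\|\langle x-\mu,v\rangle\|_{L^p}\le\nu\sqrt p\,\|\langle x-\mu,v\rangle\|_{L^2}\qquad\text{for all } v\in H \text{ and } p\ge2 .$$
*There is a constant $C_\nu$, depending only on $\nu$, with the following property. If $\tau\ge1$ and $N\ge C_\nu(1+d(\Sigma))\tau$, then with probability at least $1-e^{-\tau}$,*
$$\mathcal E_P(\hat f_N)\le C_\nu\,\mathcal R_P^\star\,\frac{(1+d(\Sigma))\,\tau}{N}.$$

### 3.3. Lower bounds

**Assumption 3.4 (ill-posedness).** *It holds that $\inf_{\|v\|=1}\|Kv\|=0$.*

This covers compact maps on infinite-dimensional spaces, maps with nonclosed range, and maps with a nontrivial kernel.

**Theorem 3.5 (arbitrary reconstructions: lower bound).** *Under Assumption 3.4, for every $N\ge1$,*
$$\mathcal M_N(\mathcal G,\mathsf{All})\gtrsim1\wedge\frac{1+D}N\qquad\text{and}\qquad\mathcal M_N(\mathcal B,\mathsf{All})\gtrsim\frac1N .$$
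*If $\log N\le D/16$, then also $\mathcal M_N(\mathcal B,\mathsf{All})\gtrsim1\wedge(1+D)/N$.*

**Theorem 3.6 (affine reconstructions: lower bound).** *Under Assumption 3.4, for every $N\ge1$,*
$$\mathcal M_N(\mathcal B,\mathsf{Aff})\gtrsim1\wedge\frac{1+\omega}N .$$

The factor $\omega$ is already forced by two laws supported on four points in a plane. Under these laws, a small visible component usually predicts a large hidden one, so a good reconstruction amplifies it. With probability about $1/\omega$, the visible component is large and the same amplification is harmful. An affine learner must estimate this small probability accurately. A projected reconstruction need not, because its loss is bounded.

## 4. Conclusion

The sample complexity of learning a Tikhonov regularizer is governed by $\|K\|^2$ for bounded signals and by the effective dimension $D$ for Gaussian signals. Both rates are sharp for every sample size. Two extensions are not settled here.

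**Exponentially large samples.** For nonlinear reconstruction of bounded signals, we prove optimality of the rate $1\wedge(1+D)/N$ only when $\log N\le D/16$. With more data, a learner might gain by exploiting the non-Gaussianity of bounded laws.

**Unbounded whitened maps.** Our results assume that $\Gamma^{-1/2}A$ is bounded. Noise that is smoother than the range of $A$ calls for a separate analysis.

## Appendix A. Proofs of main results

*Proof of Theorem 1.1.* The lower bounds follow from Theorems 3.5 and 3.6 and the inclusions $\mathsf{Tik}\subset\mathsf{Aff}\subset\mathsf{All}$.

On $\mathcal B\cup\mathcal G$, the zero map has risk at most one. Moreover, $\mathcal R_P^\star\le1$ and $d(\Sigma)\le D$ by Facts 2.1 and 2.2. For (i), use (3.1) if $N\ge1+\omega$. For (ii), use Theorem 3.2 if $N\ge20(1+D)$. For (iii), use (3.2) if $N\ge1+D$. In the remaining cases, use the zero map. ∎

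### A.1. Proofs for subsection 3.1

*Proof of Theorem 3.1.* Let $n:=N+1$ and $\beta:=n/N$, so that $\kappa_N=(1+2/N)\beta^2$. Draw $x_1,\dots,x_n$ independently from $P$. Let $f_i$ be the plug-in estimator computed without $x_i$, and define
$$\ell_i:=\mathbb E_\xi\|x_i-f_i(Kx_i+\xi)\|^2 .$$
Define $\ell_i^\Pi$ in the same way with $\Pi\circ f_i$ in place of $f_i$. For each $i$,
$$\mathbb E\ell_i=\mathbb E\,\mathcal R_P(\hat f_N)\qquad\text{and}\qquad\mathbb E\ell_i^\Pi=\mathbb E\,\mathcal R_P(\Pi\circ\hat f_N). \tag{A.1}$$

**The full-sample fit.** Let $\bar x$ be the mean of all $n$ points. Set
$$u_i:=x_i-\bar x,\qquad z_i:=Ku_i,\qquad S:=\sum_{i=1}^n u_i\otimes u_i,$$
$$G:=(NI+KSK^*)^{-1},\qquad W:=SK^*G,\qquad r_i:=u_i-Wz_i .$$
Completing the square shows that
$$\Phi:=\sum_{i=1}^n\|r_i\|^2+N\|W\|_{\rm HS}^2=\min_{b,T}\Bigl\{\sum_{i=1}^n\|x_i-b-TKx_i\|^2+N\|T\|_{\rm HS}^2\Bigr\}.$$
Evaluating the right side at the coefficients of $f_{\mu,\Sigma}$ gives
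$$\mathbb E\Phi\le n\mathcal R_P^\star. \tag{A.2}$$

**Removing one signal.** Without $x_i$, the sample mean $\mu_i$ satisfies $x_i-\mu_i=\beta u_i$. The sample covariance is $S_i/N$, where $S_i:=S-\beta u_i\otimes u_i$. Thus the linear part of $f_i$ is $W_i=S_iK^*G_i$, where
$$G_i^{-1}:=NI+KS_iK^*=G^{-1}-\beta z_i\otimes z_i .$$
Define
$$\lambda_i:=1+\beta\langle z_i,G_iz_i\rangle\qquad\text{and}\qquad h_i:=\beta\langle z_i,Gz_i\rangle .$$
The Sherman–Morrison formula gives $G_iz_i=\lambda_iGz_i$ and $h_i=1-1/\lambda_i\in[0,1)$. Since $(W_i-W)G_i^{-1}=-\beta r_i\otimes z_i$, we obtain
$$W_i=W-\beta\lambda_i\,r_i\otimes Gz_i\qquad\text{and}\qquad u_i-W_iz_i=\lambda_ir_i .$$
Hence $x_i-f_i(Kx_i+\xi)=\beta\lambda_ir_i-W_i\xi$, and therefore
$$\ell_i=\beta^2\lambda_i^2\|r_i\|^2\bigl(1+\|Gz_i\|^2\bigr)+\|W\|_{\rm HS}^2-2\beta\lambda_i\langle r_i,WGz_i\rangle .$$

Because $G\preceq I/N$, we have $\|Gz_i\|^2\le\langle z_i,Gz_i\rangle/N\le1/N$. The cross term is at most $\beta^2\lambda_i^2\|r_i\|^2/N+N\|WGz_i\|^2$. It follows that
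$$\ell_i\le\kappa_N\lambda_i^2\|r_i\|^2+w_i,\qquad\text{where}\quad w_i:=\|W\|_{\rm HS}^2+N\|WGz_i\|^2 . \tag{A.3}$$
Next, $G(KSK^*)G\preceq G\preceq I/N$ implies $\sum_i\|WGz_i\|^2\le\|W\|_{\rm HS}^2/N$. Thus
$$\sum_{i=1}^nw_i\le(N+2)\|W\|_{\rm HS}^2\le\kappa_NN\|W\|_{\rm HS}^2 . \tag{A.4}$$

**The affine estimator.** Since $\|\beta u_i\|=\|x_i-\mu_i\|\le2$ and $G_i\preceq I/N$, we have $\lambda_i\le1+4\omega/n$. By (A.3) and (A.4),
$$\sum_{i=1}^n\ell_i\le\kappa_N(1+4\omega/n)^2\,\Phi .$$
Taking expectations and using (A.1) and (A.2) proves (3.1).

**The projected estimator.** Projection onto the unit ball does not increase the distance to $x_i$, and the resulting distance is at most two. By (A.3),
$$\ell_i^\Pi\le4\wedge\ell_i\le\kappa_Nq_i+w_i,\qquad\text{where}\quad q_i:=4\wedge\bigl(\lambda_i^2\|r_i\|^2\bigr).$$
Since $(1-2h_i)q_i\le(1-h_i)^2q_i\le\|r_i\|^2$ and $q_i\le4$, we have $q_i\le\|r_i\|^2+8h_i$.

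Moreover, $\operatorname{tr}(S/N)\le\beta$, so Fact 2.2 gives $\sum_ih_i=\beta\,d(S/N)\le\beta^2D$. Together with (A.4), this yields
$$\sum_{i=1}^n\ell_i^\Pi\le\kappa_N\bigl(\Phi+8\beta^2D\bigr).$$
Take expectations and divide by $n$. The bound (3.2) follows from $\beta^2/n\le2/N$. ∎

The next two proofs share a decomposition. Write $\hat W:=W_{\hat\Sigma}$, $\hat M:=K\hat\Sigma K^*$, and $d:=d(\Sigma)$. By (2.3), $\mathcal E_P(\hat f_N)=\mathcal I_1+\mathcal I_2$, where
$$\mathcal I_1:=\|(\hat W-W_\Sigma)(I+M)^{1/2}\|_{\rm HS}^2\qquad\text{and}\qquad\mathcal I_2:=\|(I-\hat WK)(\hat\mu-\mu)\|^2 .$$
Let $R:=I-W_\Sigma K$, and define the centered vectors
$$U:=R(x-\mu)\qquad\text{and}\qquad V:=(I+M)^{-1/2}K(x-\mu).$$
They satisfy
$$\mathbb E\|U\|^2\le\mathcal R_P^\star,\qquad\mathbb E\|V\|^2=d,\qquad\|\mathbb E[V\otimes V]\|\le1, \tag{A.5}$$
where the first bound follows from (2.2). Since $W_\Sigma=R\Sigma K^*$,
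$$(\hat W-W_\Sigma)(I+\hat M)=R\hat\Sigma K^*-W_\Sigma=R(\hat\Sigma-\Sigma)K^* .$$
Consequently,
$$\mathcal I_1\le\Lambda^2\|Z\|_{\rm HS}^2, \tag{A.6}$$
where
$$Z:=R(\hat\Sigma-\Sigma)K^*(I+M)^{-1/2}\qquad\text{and}\qquad\Lambda:=\|(I+M)^{1/2}(I+\hat M)^{-1}(I+M)^{1/2}\| .$$

*Proof of Theorem 3.2.* For Gaussian data, $\hat\mu$ and $\hat\Sigma$ are independent. Moreover, $N\hat\Sigma$ is distributed as a sum of $N-1$ outer squares of independent $\mathcal N(0,\Sigma)$ vectors. Hence $Z$ has the law of
$$\frac1N\sum_{i=1}^{N-1}\bigl(U_i\otimes V_i-\mathbb E[U\otimes V]\bigr)-\frac1N\,\mathbb E[U\otimes V],$$
where the $(U_i,V_i)$ are independent copies of $(U,V)$.

Minkowski's inequality gives $\mathbb E\|g\|^8\le105(\mathbb E\|g\|^2)^4$ for every centered Gaussian vector $g$. By Cauchy–Schwarz and (A.5),
$$\mathbb E\|U\otimes V\|_{\rm HS}^4\le105(\mathcal R_P^\star d)^2 .$$
For $m$ centered i.i.d. vectors $\zeta_i$ in a Hilbert space, expanding the fourth power gives $\mathbb E\|\sum_i\zeta_i\|^4\le3m^2\,\mathbb E\|\zeta_1\|^4$. Therefore $(\mathbb E\|Z\|_{\rm HS}^4)^{1/2}\lesssim\mathcal R_P^\star d/N$.

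By (A.6), Cauchy–Schwarz, and Lemma B.1, we obtain $\mathbb E\mathcal I_1\lesssim\mathcal R_P^\star d/N$. Finally, independence and Fact 2.1 give
$$\mathbb E[\mathcal I_2\mid\hat\Sigma]=\frac1N\|(I-\hat WK)\Sigma^{1/2}\|_{\rm HS}^2\le\frac{\mathcal R_P^\star+\mathcal I_1}N .$$
Adding the two contributions completes the proof. ∎

### A.2. Proof for subsection 3.2

*Proof of Theorem 3.3.* Constants in this proof may depend on $\nu$. A bar denotes an average over the training signals. We use two published inequalities, each for $1\le t\le N$.

- If $\zeta$ is a centered Hilbert-valued vector with $(\mathbb E\|\zeta\|^p)^{1/p}\le pB$ for all $p\ge2$, then $\|\bar\zeta\|\lesssim B\sqrt{t/N}$ with probability at least $1-2e^{-t}$ [13].
- If $\zeta$ is centered and subgaussian in the sense of Theorem 3.3, with covariance $Q\preceq I$ and $\operatorname{tr}Q\le N$, then $\|\overline{\zeta\otimes\zeta}-Q\|\lesssim\sqrt{(\operatorname{tr}Q+t)/N}$ with probability at least $1-e^{-t}$ [7, Theorem 9].

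Both $U$ and $V$ inherit the subgaussian condition. Minkowski's inequality and (A.5) give
$$(\mathbb E\|U\|^p)^{1/p}\le\nu\sqrt{p\,\mathcal R_P^\star}\qquad\text{and}\qquad(\mathbb E\|V\|^p)^{1/p}\le\nu\sqrt{p\,d}.$$
Take $t=\tau+2$. Apply the first inequality to $U$, $V$, and $U\otimes V-\mathbb E[U\otimes V]$, and the second to $V$. If $C_\nu$ is large enough, then with probability at least $1-7e^{-t}\ge1-e^{-\tau}$,
$$\|\bar U\|^2\lesssim\frac{\mathcal R_P^\star\tau}N,\qquad\|\overline{U\otimes V}-\mathbb E[U\otimes V]\|_{\rm HS}^2\lesssim\frac{\mathcal R_P^\star d\,\tau}N,$$
$$\|\bar V\|\le\frac12,\qquad\|\overline{V\otimes V}-\mathbb E[V\otimes V]\|\le\frac14 .$$
On this event,
$$(I+M)^{-1/2}(I+\hat M)(I+M)^{-1/2}=I+\overline{V\otimes V}-\mathbb E[V\otimes V]-\bar V\otimes\bar V\succeq\tfrac12I,$$
so $\Lambda\le2$. Since $Z=\overline{U\otimes V}-\mathbb E[U\otimes V]-\bar U\otimes\bar V$, (A.6) gives $\mathcal I_1\lesssim\mathcal R_P^\star(1+d)\tau/N$. Finally,
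$$(I-\hat WK)(\hat\mu-\mu)=\bar U-(\hat W-W_\Sigma)(I+M)^{1/2}\bar V,$$
which implies $\mathcal I_2\le2\|\bar U\|^2+\mathcal I_1/2$. ∎

### A.3. Proofs for subsection 3.3

We use the vectors $v_0,\dots,v_k$ from Lemma B.2 and write $t_j:=\|Kv_j\|$. For a signal $x=\sum_{j=0}^k\alpha_jv_j$, the observation is equivalent to
$$y^{(j)}=t_j\alpha_j+\xi^{(j)},\qquad 0\le j\le k, \tag{A.7}$$
together with noise independent of everything else. Here the $\xi^{(j)}$ are independent standard normal variables. We may make $t_0$ arbitrarily small while keeping $t_1,\dots,t_k$ fixed.

*Proof of Theorem 3.5.*

**Reduction to a Bayes risk.** Consider finitely many laws for $\alpha=(\alpha_0,\dots,\alpha_k)$, indexed by a uniformly distributed parameter $\theta$. Suppose that the corresponding signal laws belong to $\mathcal P$. Let $O$ consist of the training coordinates and the test observations $y^{(1)},\dots,y^{(k)}$.

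Given the training signals, the training observations carry no further information. Therefore every learner has average risk at least $\operatorname{mmse}(\alpha\mid O,y^{(0)})$.

Let $L_\theta$ be the risk of any affine estimator based on $y^{(1)},\dots,y^{(k)}$, with coefficients that may depend on $\theta$. By Fact 2.1, $L_\theta$ is at least the optimal Tikhonov risk. Letting $t_0\to0$ and applying Lemma B.3 gives
$$\mathcal M_N(\mathcal P,\mathsf{All})\ge\operatorname{mmse}(\alpha\mid O)-\mathbb EL_\theta . \tag{A.8}$$

We use two families of scalar laws with mean $u$. The first is $\mathcal N(u,1/4)$. The second is the law on $\{-1/2,1/2\}$ with mean $u\in[-1/4,1/4]$. In both families, the Kullback–Leibler divergence satisfies
$$\operatorname{KL}(u,u')\le\tfrac{16}3(u-u')^2 . \tag{A.9}$$
The Gaussian divergence equals $2(u-u')^2$. In the second family, the bound follows by comparison with the chi-square divergence.

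**The mean.** Take $k=0$ and $\theta\in\{-\delta,\delta\}$, where $\delta^2=1/(2700N)$. Draw $\alpha_0$ with mean $\theta$ from either family, and use the constant estimator $\theta$ to define $L_\theta$. The right side of (A.8) equals $\operatorname{mmse}(\theta\mid O)$. By (A.9) and Lemma B.4, it is at least $\delta^2/2$. Hence
$$\mathcal M_N(\mathcal G,\mathsf{All})\wedge\mathcal M_N(\mathcal B,\mathsf{All})\gtrsim 1/N. \tag{A.10}$$
This proves the theorem whenever $D$ is bounded by an absolute constant.

**The correlations.** Suppose $D\ge2$, and let $k:=\lfloor D/2\rfloor\ge D/4$. By (1.2), $s_k^2\ge D-k+1>k$. Lemma B.2 therefore allows $t_j^2\ge k$ for $1\le j\le k$.

Let $\theta$ be uniform on $\{-\delta,\delta\}^k$, where now
$$\delta^2:=\frac1{2700\,(N\vee k)} .$$
To generate a signal, draw $g\sim\mathcal N(0,I_k)$ and set $\alpha_j:=g_j/\sqrt{8k}$ for $j\ge1$. Given $g$, draw $\alpha_0$ in one of two ways.

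- **Model G:** $\alpha_0\sim\mathcal N(\langle\theta,g\rangle,1/4)$. The resulting law belongs to $\mathcal G$.
- **Model B:** $\alpha_0\in\{-1/2,1/2\}$, with mean equal to the projection of $\langle\theta,g\rangle$ onto $[-1/4,1/4]$.

Let $\hat g_j:=\mathbb E[g_j\mid y^{(j)}]$. These variables are independent, centered, and linear in the observations. Their variances are $\rho_j=t_j^2/(8k+t_j^2)\ge1/9$. Set
$$a^2:=\mathbb E\langle\theta,\hat g\rangle^2=\delta^2\sum_{j=1}^k\rho_j\ge\frac{k\delta^2}9 .$$
Write $\mathbb E[\alpha_0\mid g,\theta]=\langle\theta,g\rangle+e$. In Model G, $e=0$. In Model B, the inequality $(|u|-1/4)_+\le u^2$ gives $|e|\le\langle\theta,g\rangle^2$. In both cases,
$$\mathbb Ee^2\le3k^2\delta^4\le a^2/100 .$$

Define $L_\theta$ using the affine estimator
$$\hat\alpha:=\bigl(\langle\theta,\hat g\rangle,\ \hat g/\sqrt{8k}\bigr).$$
For $j\ge1$, we have $\hat\alpha_j=\mathbb E[\alpha_j\mid O]$, so these coordinates cancel in (A.8). For the hidden coordinate,
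$$\mathbb E(\alpha_0-\hat\alpha_0)^2=\mathbb E\alpha_0^2-a^2-2\,\mathbb E[e\langle\theta,\hat g\rangle]\le\mathbb E\alpha_0^2-\tfrac45a^2. \tag{A.11}$$

Let $\bar\theta$ be the posterior mean of $\theta$ given the training data. By (A.9), changing one sign of $\theta$ changes the training law by divergence at most $64N\delta^2/3\le1/2$. Applying Lemma B.4 conditionally on the other signs gives $\mathbb E(\theta_j-\bar\theta_j)^2\ge\delta^2/2$. Equivalently, $\mathbb E\bar\theta_j^2\le\delta^2/2$.

The test variables $g,y^{(1)},\dots,y^{(k)}$ are independent of $\theta$ and the training data. Thus
$$\mathbb E[\alpha_0\mid O]=\langle\bar\theta,\hat g\rangle+\mathbb E[e\mid O]\qquad\text{and}\qquad\mathbb E\langle\bar\theta,\hat g\rangle^2\le a^2/2 .$$
It follows that
$$\operatorname{mmse}(\alpha_0\mid O)\ge\mathbb E\alpha_0^2-\Bigl(\frac1{\sqrt2}+\frac1{10}\Bigr)^2a^2 .$$
Combining this with (A.11) shows that, in both models,
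$$\operatorname{mmse}(\alpha\mid O)-\mathbb EL_\theta\ge\frac{a^2}7\gtrsim1\wedge\frac kN. \tag{A.12}$$
Model G, (A.8), and (A.10) prove the assertion for $\mathcal G$.

**Truncation.** In Model B, let $F:=\{\|g\|^2\le6k\}$ and define
$$\alpha':=(\alpha_0,\ \alpha_1\mathbf 1_F,\ \dots,\ \alpha_k\mathbf 1_F).$$
Then $\|\alpha'\|^2\le1/4+3/4$, so the truncated law belongs to $\mathcal B$. Chernoff's bound gives $\mathbb P(F^c)\le(6e^{-5})^{k/2}\le e^{-k}$. Let $O'$ be the observation in the truncated model, and let $L'_\theta$ be the risk of the same affine rule $\hat\alpha$ in that model.

The Bayes estimator of $\alpha'$ from $O'$ takes values in the unit ball. Apply it to the truncated training signals and the untruncated test observation. This produces an estimator of $\alpha$ from $O$. Its loss is unchanged on the test event $F$ and is at most $(1+\|\alpha\|)^2$ otherwise. Since $\mathbb E\|\alpha\|^4\lesssim1$, Cauchy–Schwarz gives
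$$\operatorname{mmse}(\alpha\mid O)\le\operatorname{mmse}(\alpha'\mid O')+C_1e^{-k/2}$$
for an absolute constant $C_1$.

The loss of $\hat\alpha$ is also unchanged on $F$. On $F^c$, the truncated test observations are pure noise. There $\|\hat\alpha\|^2$ has conditional expectation at most $k\delta^2+1/8\le1$. Hence $L'_\theta\le L_\theta+4e^{-k}$.

By (A.8) and (A.12), there are absolute constants $c_2,C_2>0$ such that
$$\mathcal M_N(\mathcal B,\mathsf{All})\ge c_2\Bigl(1\wedge\frac kN\Bigr)-C_2e^{-k/2}.$$
If $\log N\le D/16$, then $e^{-k/2}\le e^{-D/8}\le e^{-D/16}/N$. The error term is therefore at most half the main term once $D$ exceeds an absolute constant. Smaller values of $D$ are covered by (A.10). ∎

*Proof of Theorem 3.6.* By (A.10), we may assume $\omega\ge16$. Use Lemma B.2 with $k=1$ to obtain $t_1^2\ge\omega/2\ge8$. For $p\in[t_1^{-2},2t_1^{-2}]$, define $P_p\in\mathcal B$ by
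$$x=\begin{cases}\pm\bigl(t_1^{-1}v_1+\tfrac12v_0\bigr)&\text{with probability }1-p,\\[1mm] \pm v_1&\text{with probability }p,\end{cases}$$
where the sign is independent and uniform.

Let $e_1:=Kv_1/t_1$, and let $w_p:=\langle v_0,W_\Sigma e_1\rangle$, where $\Sigma$ is the covariance of $P_p$. By (2.3), every affine map $f$ with linear part $W$ satisfies
$$\mathcal E_{P_p}(f)\ge\bigl(\langle v_0,We_1\rangle-w_p\bigr)^2. \tag{A.13}$$
The number $w_p$ is the coefficient of $y^{(1)}$ in the linear regression of $\alpha_0$ on $(y^{(0)},y^{(1)})$. The covariance matrix of these regressors dominates the identity. Hence $w_p$ is continuous in $t_0$, and as $t_0\to0$ it converges to
$$\frac{(1-p)/2}{1+(1-p)+pt_1^2}=\frac1{2(1+u(p))},\qquad\text{where}\quad u(p):=\frac{1+pt_1^2}{1-p}.$$
On the stated interval, $u\le4$ and $u'\ge t_1^2$. Thus the limiting coefficient decreases in $p$ at a rate of at least $t_1^2/50$.

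Choose
$$\varepsilon^2:=1\wedge\frac{t_1^2}{4N},\qquad p:=t_1^{-2},\qquad p':=(1+\varepsilon)t_1^{-2}.$$
For sufficiently small $t_0$, we have $|w_p-w_{p'}|\ge\varepsilon/60$. The conditional law of $y$ given $x$ does not depend on $p$. The divergence between the laws of the training pairs is therefore
$$N\operatorname{KL}(P_{p'},P_p)\le\frac{N(p'-p)^2}{p(1-p)}\le\frac{8N\varepsilon^2}{7t_1^2}\le\frac12 .$$
By Lemma B.4 and (A.13), every affine learner has expected excess risk at least $(\varepsilon/60)^2/8$ under one of these two laws. This is $\gtrsim1\wedge\omega/N$, which proves the theorem because $\omega\ge16$. ∎

## Appendix B. Supporting lemmas

The first lemma controls the covariance comparison in (A.6) without any dependence on $\|K\|$.

**Lemma B.1 (Gaussian covariance comparison).** *Under the hypotheses of Theorem 3.2, $\mathbb E\Lambda^4\lesssim1$.*

*Proof.* The number $\Lambda$ is the smallest constant such that $I+M\preceq\Lambda(I+\hat M)$. Let $Q$ be the spectral projection of $M$ onto $[0,1]$, and let $k$ be the rank of $I-Q$. The definition of $d$ gives $k\le2d$ and $\operatorname{tr}(QMQ)\le2d$.

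If $k=0$, then $\Lambda\le2$. Otherwise, write $\hat M=N^{-1}\sum_{i=1}^{N-1}z_i\otimes z_i$ with independent $z_i\sim\mathcal N(0,M)$. The whitened vectors $(I-Q)z_i$ form a standard Gaussian matrix $X$ of size $k\times(N-1)$. Let $\gamma:=s_{\min}(X)^2/N$.

For $u\in Y$, put $u_1:=(I-Q)u$. Then
$$\langle u,(I+M)u\rangle\le2\|u\|^2+\langle u_1,Mu_1\rangle$$
and
$$\gamma\langle u_1,Mu_1\rangle\le\langle u_1,\hat Mu_1\rangle\le2\langle u,\hat Mu\rangle+2\|Q\hat MQ\|\,\|u\|^2 .$$
Therefore
$$\Lambda\le2+2\gamma^{-1}\bigl(1+\|Q\hat MQ\|\bigr).$$
The variables $\gamma$ and $Q\hat MQ$ are independent, so we may bound their moments separately.

A standard Gaussian matrix of size $k'\times(k'+q)$, with $k'\ge2$ and $q\ge4$, satisfies [5, Proposition 10.4]
$$\mathbb P\Bigl(s_{\min}^{-1}\ge\frac{e\sqrt{k'+q}}{q+1}\,t\Bigr)\le t^{-q}\qquad\text{for }t\ge1 .$$
Take $k'=k\vee2$; adding a row can only decrease the smallest singular value. The condition $N\ge20(1+d)$ gives $q=N-1-k'\ge N/2\ge10$. Hence $\mathbb P(\gamma^{-1}\ge4e^2t^2)\le t^{-10}$, and $\mathbb E\gamma^{-4}\lesssim1$.

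Finally, $\|Q\hat MQ\|=\|T\|^2/N$, where $T$ has columns $Qz_i$. Chevet's inequality [9, Chapter 3] gives
$$\mathbb E\|T\|\le\sqrt{N\|QMQ\|}+\sqrt{\operatorname{tr}(QMQ)}\le2\sqrt N .$$
The norm $\|T\|$ is a $1$-Lipschitz function of the underlying standard Gaussian variables. Gaussian concentration yields $\mathbb E\|Q\hat MQ\|^4\lesssim1$. ∎

The remaining lemmas support the lower bounds.

**Lemma B.2 (visible and hidden coordinates).** *Let Assumption 3.4 hold, and let $0<t<s_k$. There are orthonormal vectors $v_1,\dots,v_k$ whose images under $K$ are orthogonal and have norm at least $t$. With these vectors fixed, for every $\eta>0$ there is a unit vector $v_0$ such that*
$$\|Kv_0\|\le\eta,\qquad v_0\perp v_j,\qquad Kv_0\perp Kv_j\qquad(1\le j\le k).$$
*For $k=0$, only the existence of $v_0$ is asserted.*

*Proof.* The case $k=0$ is Assumption 3.4. For $k\ge1$, the spectral subspace of $K^*K$ for $(t^2,\infty)$ has dimension at least $k$. Otherwise, every $k$-dimensional subspace would meet its orthogonal complement, forcing $s_k\le t$.

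Choose a $k$-dimensional subspace of this spectral subspace and diagonalize the quadratic form $\|Kv\|^2$ on it. This gives $v_1,\dots,v_k$.

We may assume $\eta<t$. By Assumption 3.4, the spectral subspace for $[0,\eta^2]$ contains a unit vector $v_0$. The two spectral subspaces are orthogonal and invariant under $K^*K$, which gives both orthogonality assertions. ∎

**Lemma B.3 (vanishing observation).** *Let $\alpha=(\alpha_0,\dots,\alpha_k)$ be square-integrable, and let $\zeta\sim\mathcal N(0,1)$ be independent of $(\alpha,O)$. Then*
$$\liminf_{t\downarrow0}\ \operatorname{mmse}(\alpha\mid O,t\alpha_0+\zeta)\ge\operatorname{mmse}(\alpha\mid O).$$

*Proof.* The laws of $(\alpha,O,t\alpha_0+\zeta)$ and $(\alpha,O,\zeta)$ differ in total variation by at most $t\,\mathbb E|\alpha_0|$. Let $\alpha^B:=\alpha\mathbf 1_{\{\|\alpha\|\le B\}}$. Its Bayes estimator has squared error at most $4B^2$. Hence
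$$\operatorname{mmse}(\alpha^B\mid O,t\alpha_0+\zeta)\ge\operatorname{mmse}(\alpha^B\mid O)-4B^2t\,\mathbb E|\alpha_0| .$$
The square root of $\operatorname{mmse}$ is the distance to a closed subspace of $L^2$, so it is $1$-Lipschitz in the target variable. Let $t\to0$ and then $B\to\infty$. ∎

**Lemma B.4 (two-point bound).** *Let $\theta$ be uniform on two real numbers at distance $\Delta$. If the corresponding data laws have Kullback–Leibler divergence at most $1/2$, then every estimator satisfies $\mathbb E(\hat\theta-\theta)^2\ge\Delta^2/8$.*

*Proof.* This is Le Cam's two-point argument [8]. If the two densities are $p$ and $q$, the expected posterior variance equals
$$\frac{\Delta^2}4\int\frac{2pq}{p+q}\ge\frac{\Delta^2}4\int p\wedge q .$$
Pinsker's inequality gives $\int p\wedge q\ge1/2$. ∎

## Appendix C. Proofs of auxiliary results

*Proof of Fact 2.1.* We have
$$x-f(y)=(I-WK)(x-\mu)-W\xi-(b+WK\mu-\mu).$$
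The three terms are orthogonal in $L^2$, which proves (2.2). The first two terms on the right of (2.2) sum to
$$\operatorname{tr}\Sigma-2\operatorname{tr}(WK\Sigma)+\operatorname{tr}\bigl(W(I+M)W^*\bigr).$$
Since $W_\Sigma(I+M)=\Sigma K^*$, completing the square proves (2.3). Taking $W=0$ and $b=\mu$ gives $\mathcal R_P^\star\le\operatorname{tr}\Sigma$. ∎

*Proof of Fact 2.2.* Fix $k\ge0$ and $t>s_{k+1}$. The spectral projection of $K^*K$ onto $(t^2,\infty)$ has rank at most $k$. Thus $C^{1/2}K^*KC^{1/2}$ is the sum of a nonnegative operator of rank at most $k$ and a nonnegative operator of trace at most $t^2\operatorname{tr}C$.

By the min–max principle, its eigenvalues after the first $k$ sum to at most $t^2\operatorname{tr}C$. Its nonzero eigenvalues are those of $KCK^*$. Since $\lambda/(1+\lambda)\le1\wedge\lambda$, we obtain $d(C)\le k+t^2\operatorname{tr}C$. Let $t\downarrow s_{k+1}$ and minimize over $k$. ∎

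## References

[1] G. S. Alberti, E. De Vito, M. Lassas, L. Ratti, and M. Santacesaria, *Learning the optimal Tikhonov regularizer for inverse problems*, Adv. Neural Inf. Process. Syst., 34 (2021).

[2] S. Arridge, P. Maass, O. Öktem, and C.-B. Schönlieb, *Solving inverse problems using data-driven models*, Acta Numer., 28 (2019).

[3] A. Caponnetto and E. De Vito, *Optimal rates for the regularized least-squares algorithm*, Found. Comput. Math., 7 (2007).

[4] J. Forster and M. K. Warmuth, *Relative expected instantaneous loss bounds*, J. Comput. System Sci., 64 (2002).

[5] N. Halko, P.-G. Martinsson, and J. A. Tropp, *Finding structure with randomness: Probabilistic algorithms for constructing approximate matrix decompositions*, SIAM Rev., 53 (2011).

[6] D. Hsu, S. M. Kakade, and T. Zhang, *Random design analysis of ridge regression*, Found. Comput. Math., 14 (2014).

[7] V. Koltchinskii and K. Lounici, *Concentration inequalities and moment bounds for sample covariance operators*, Bernoulli, 23 (2017).

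[8] L. Le Cam, *Convergence of estimates under dimensionality restrictions*, Ann. Statist., 1 (1973).

[9] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[10] J. Mourtada and L. Rosasco, *An elementary analysis of ridge regression with random design*, C. R. Math., 360 (2022).

[11] J. Mourtada, T. Vaškevičius, and N. Zhivotovskiy, *Distribution-free robust linear regression*, Math. Stat. Learn., 4 (2021).

[12] F. Natterer, *The Mathematics of Computerized Tomography*, SIAM, 2001.

[13] I. F. Pinelis and A. I. Sakhanenko, *Remarks on inequalities for large deviation probabilities*, Theory Probab. Appl., 30 (1986).

[14] L. Ratti, *Learned reconstruction methods for inverse problems: Sample error estimates*, preprint, 2023.

[15] O. Shamir, *The sample complexity of learning linear predictors with the squared loss*, J. Mach. Learn. Res., 16 (2015).

[16] T. Vaškevičius and N. Zhivotovskiy, *Suboptimality of constrained least squares and improvements via non-linear predictors*, Bernoulli, 29 (2023).

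[17] T. Zhang, *Leave-one-out bounds for kernel methods*, Neural Comput., 15 (2003).
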